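\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Which generalized entropies apply to stationary systems? How convexity decides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all entropies of trace form that are extensive for some stationary system, in the sense that the value computed from the phase space volume $\Omega(N)$ is proportional to $N$ and is also the entropy of the sequences the system actually produces. Let $\Lambda(t)$ be the entropy of $t$ equally likely states. Such a system exists if and only if $\Lambda$ is slowly varying and $\Lambda(e^u)$ is asymptotically convex. Every entropy that passes this test and is not of Boltzmann-Gibbs type is realized by an explicit strictly ergodic binary process, in which all allowed sequences have the same limiting entropy per site. Among the $(c,d)$-entropies exactly those with $c=1$ and $d\ge1$ pass, in every lattice dimension. The criterion assumes no permutation symmetry, equi-distribution or scaling law.
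\end{abstract}

\maketitle

Thermodynamics needs an entropy that grows in proportion to the size $N$ of a system. For weakly coupled elements the number $\Omega(N)$ of accessible states is exponential in $N$, and Boltzmann-Gibbs (BG) entropy has this property. Strong constraints can slow the growth of $\Omega(N)$, and one then turns to entropies of trace form,
\begin{equation}
S_g[p]=\sum_i g(p_i)\,.
\end{equation}
We assume the first three Shannon-Khinchin axioms in the form used in \cite{HT1,HT2}: $g$ is continuous and concave on $[0,1]$, and $g(0)=0$. We write
\begin{equation}
\Lambda(t)=t\,g(1/t)\,,\qquad \phi(u)=\Lambda(e^u)\,.
\end{equation}
Thus $\Lambda(t)$ is the entropy of $t\ge1$ equally likely states. It is continuous, non-decreasing and concave. BG entropy has $\phi(u)=u$. Hanel and Thurner \cite{HT1} sort entropies into classes $(c,d)$, $0<c\le1$, by the limits
\begin{equation}
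\frac{g(\lambda x)}{g(x)}\to\lambda^c\,,\qquad
\frac{g(x^{1+a})}{x^{ac}g(x)}\to(1+a)^d
\label{scaling}
\end{equation}
for $x\to0$. Their representatives $S_{c,d}$ have $\Lambda(t)\sim{\rm const}\cdot t^{1-c}(\ln t)^d$, where $\sim$ means that the ratio tends to one.

In \cite{HT2} the same authors obtain $(c,d)$ from $\Omega(N)$ by demanding that $\Lambda(\Omega(N))$ be proportional to $N$. For permutation symmetric binary systems they find that a non-BG entropy requires almost all variables to be frozen. The rule has been extended to finer growth scales \cite{KHT} and to group entropies \cite{TJ}; see \cite{Korbel} for a recent review. These results evaluate the entropy on the equi-distribution. They leave open whether any process has probabilities for which this gives the right value. Hanel and Corominas-Murtra \cite{HC} work with the actual probabilities. They assume a generalized equipartition property, derive typical sets from it, and single out slowly varying $\Lambda$ as the candidates. They do not determine which candidates occur for stationary systems.

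Stationary systems of sub-exponential growth have been constructed in symbolic dynamics. Cassaigne \cite{Cas} realizes $\ln\Omega(N)\sim f(N)$ for concave $f$ with $f(x)/\ln x\to\infty$ and $x^{\beta}f'(x)\to0$ for some $\beta>0$. Greenfeld, Moreira and Zelmanov \cite{GMZ} characterize the possible $\Omega(N)$ up to constant factors in $\Omega$ and $N$, and with Leemann they give strictly ergodic realizations \cite{GLMZ}. These theorems count sequences, and in general their precision does not make $\Lambda(\Omega(N))/N$ converge. For stretched exponential growth, examples with some control of the probabilities are given in \cite{JLP,Deb1,Deb2}.

In this paper we give a necessary and sufficient condition on $g$. The new ingredients are a convexity constraint imposed by stationarity, and a construction showing that, apart from slow variation, there is no other constraint.

When does an entropy describe a process? Let $X_1,X_2,\dots$ be a random sequence over $m$ letters, and let $p(w)$ be the probability that it begins with the word $w$. The word is \emph{allowed} if $p(w)>0$. There are $\Omega(N)$ allowed words of length $N$, with distribution $p_N$. Put $I_N=-\ln p(X_1\dots X_N)$. Then $S_g[p_N]={\rm E}\,\phi(I_N)$ and ${\rm E}\,e^{I_N}=\Omega(N)$. The inequalities of Jensen and Markov give $S_g[p_N]\le\Lambda(\Omega(N))$ and
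\begin{equation}
{\rm P}\big(I_N>\ln\Omega(N)+z\big)\le e^{-z}\,.
\label{markov}
\end{equation}
We say that $S_g$ \emph{applies} to the process, with entropy density $s\in(0,\infty)$, if
\begin{align}
\Lambda(\Omega(N))/N&\to s\,,\tag{A}\\
\phi(I_N)/N&\to s\quad\text{in probability}.\tag{B}
\end{align}
Condition (A) is the criterion of \cite{HT2}, and (B) is the equipartition property of \cite{HC}. By Jensen's inequality and Fatou's lemma they imply
\begin{equation}
S_g[p_N]/N\to s\,.
\label{mean}
\end{equation}

For entropies that obey the first law in Eq.~(\ref{scaling}), (A) and Eq.~(\ref{mean}) conversely imply (B). To see this, put $\zeta=e^{I_N}/\Omega(N)$, so that ${\rm E}\,\zeta=1$. The concave functions $R_N(z)=\Lambda(z\Omega(N))/\Lambda(\Omega(N))$ tend to $z^{1-c}$, and the slopes $\gamma_N$ of their tangents at $z=1$ tend to $1-c$. The gap $G_N(z)=1+\gamma_N(z-1)-R_N(z)$ is convex and non-negative, and ${\rm E}\,G_N(\zeta)\to0$ by (A) and Eq.~(\ref{mean}). If $c=1$, then ${\rm E}|\gamma_N(\zeta-1)|\le2\gamma_N\to0$. If $c<1$, the gap stays bounded away from zero outside any neighborhood of $1$, so $\zeta\to1$ in probability. In both cases $R_N(\zeta)\to1$ in probability, which is (B). Within the $(c,d)$ classes, `applies' therefore means exactly that phase space volume gives the true extensive entropy. The entropies that apply are identified by the following

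\medskip
{\bf Theorem:} For continuous concave $g$ with $g(0)=0$, the following are equivalent.

(i) $S_g$ applies to some stationary process over a finite alphabet.

(ii) $\Lambda(2t)/\Lambda(t)\to1$ as $t\to\infty$, and $\phi\sim\hat\phi$ for a convex function $\hat\phi$ that tends to infinity.

(iii) There are a stationary ergodic binary process and $s\in(0,\infty)$ such that
\[
\max_{w}\Big|\frac{\Lambda(1/p(w))}{N}-s\Big|\to0\,,
\]
where $w$ runs over all allowed words of length $N$.

If these hold, $\kappa=\lim_{x\to0}g(x)/(-x\ln x)$ exists in $(0,\infty]$. In the non-BG case $\kappa=\infty$, any $s>0$ can be prescribed in (iii), and the process can be taken strictly ergodic.
\medskip

Strictly ergodic means that the support of the process is a minimal subshift with only one invariant measure.

Statement (iii) implies (i), because $\Omega(N)$ is an average of the numbers $1/p(w)$. We prove that (i) implies (ii) in two steps, and then construct the process in (iii). For the first two steps divide $g$ by $s$, so that $s=1$. Then $\Lambda$ is unbounded and hence strictly increasing. Its inverse $W$ is convex, and $f=\ln W$ is the inverse of $\phi$. Conditions (A) and (B) say that, for every $\varepsilon>0$, the quantities $\ln\Omega(N)$ and $I_N$ lie between $f((1-\varepsilon)N)$ and $f((1+\varepsilon)N)$. This holds for the first when $N$ is large, and for the second with probability tending to one.

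\medskip
{\bf Slow variation}. We show that (B) implies
\begin{equation}
f(\lambda x)-f(x)\to\infty\qquad\text{for every }\lambda>1\,.
\label{rapid}
\end{equation}
This gives $\Lambda(2t)\le\lambda\Lambda(t)$ for large $t$, which is the first half of (ii). That condition already appears in \cite{HC}. We include a proof of its necessity, which does not use stationarity.

Suppose that $W(\lambda x)/W(x)$ stays bounded along a sequence $x\to\infty$. By convexity there is a fixed $\eta>0$ with $W((1+5\eta)x)\le\frac32W(x)$ along this sequence. Put $n=\lfloor(1+\eta)x\rfloor$ and $n'=\lfloor(1+4\eta)x\rfloor$. With probability tending to one,
\begin{gather*}
W(x)\le e^{I_n}\le W((1+2\eta)x)\,,\\
W((1+3\eta)x)\le e^{I_{n'}}\le W((1+5\eta)x)\,.
\end{gather*}
On this event the conditional probability of $X_{n+1}\dots X_{n'}$, given the first $n$ letters, lies between $2/3$ and $\tau=W((1+2\eta)x)/W((1+3\eta)x)$. A word has at most one continuation of conditional probability $\ge2/3$, so the event has probability at most $\tau$. Convexity of $W$ gives $\limsup\tau\le(1+2\eta)/(1+3\eta)<1$, a contradiction.

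\medskip
{\bf Convexity}. The Shannon entropy ${\rm E}\,I_N$ of a stationary process is concave in $N$ \cite{CT}. This is not enough here, because rare words can move ${\rm E}\,I_N$ out of the range allowed for $I_N$. We use a coding argument that steps over such words. It shows that for every $\delta\in(0,\frac14)$ there is a $y_0$ such that, for $z\ge y\ge y_0$,
\begin{equation}
f(z)-f(y)\le(1+\delta)(z-y+\delta y)\,\frac{f(y+\delta y)-f(y)}{\delta y}\,.
\label{slope}
\end{equation}

For $\varepsilon\in(0,\frac14)$ define the integers
\[
a=\Big\lceil\frac{y}{1-\varepsilon}\Big\rceil\,,\qquad
h=\Big\lfloor\frac{(1+\delta)y}{1+2\varepsilon}\Big\rfloor-a\,.
\]
The limit of $h/y$ for $y\to\infty$ increases to $\delta$ as $\varepsilon\to0$. So we can fix $\varepsilon$ such that, for large $y$,
\begin{equation}
\varepsilon a\le h\le\delta y\,,\qquad
\frac{1+\varepsilon}{(1-\varepsilon)h}\le\frac{1+\delta}{\delta y}\,.
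\label{hchoice}
\end{equation}
Put $\alpha=f(y)$ and, for $j\ge1$,
\begin{align*}
A_j&=f\big((1+\varepsilon)(a+jh)\big)-\alpha\,,\\
B_j&=f\big((1-\varepsilon)(a+jh)\big)-\alpha\,.
\end{align*}
Both are positive, and $A_j\le B_{5j}$ because $\varepsilon a\le h$. The number $M=\sup_jA_j/j$ is finite, since (A) and $\Omega(N)\le m^N$ give $f(x)=O(x)$. For large $y$, (A) also gives $\ln\Omega(a+jh)\le\alpha+A_j$ for all $j$. By (B),
\[
\beta=\sup_{n\ge a}{\rm P}\big(I_n<f((1-\varepsilon)n)\big)
\]
tends to zero as $y\to\infty$.

Fix $J\ge1$ and let $U=X_1\dots X_{a+Jh}$. It contains the windows $V_i=X_{ih+1}\dots X_{ih+a}$ for $0\le i\le J$. Call $V_i$ \emph{good} if $-\ln p(V_i)\ge\alpha$. By stationarity each window is bad with probability at most $\beta$. Let $\mathcal G$ be the event that $V_0$ and $V_J$ are good and $-\ln p(U)\ge\alpha+B_J$. Then ${\rm P}(\mathcal G)\ge1-3\beta$.

On $\mathcal G$, list the good indices as $0=i_0<\dots<i_r=J$. Let $U_l$ be the word from the start of $V_{i_{l-1}}$ to the end of $V_{i_l}$. Its length is $a+j_lh$, with $j_l=i_l-i_{l-1}$. Define
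\[
q(U)=p(V_0)\prod_{l=1}^{r}\frac{p(U_l)}{p(V_{i_{l-1}})}\,.
\]
This is the probability of $U$ under a modified process, which draws each letter according to $p$ but forgets everything before the last completed good window. Hence $q$ sums to at most one over $\mathcal G$, and $\ln x\le x$ gives ${\rm E}[\ln(q(U)/p(U));\mathcal G]\le1$. Since the windows in the denominators are good,
\begin{equation}
(1-3\beta)B_J\le1+{\rm E}\Big[\sum_l\big(-\ln p(U_l)-\alpha\big);\,\mathcal G\Big]\,.
\label{code}
\end{equation}

Term $l$ is at most $A_{j_l}+j_l+R_l$, where $R_l$ is the positive part of $-\ln p(U_l)-\ln\Omega(a+j_lh)-j_l$. We bound the three contributions in turn.
For $j_l\ge2$ we have $A_{j_l}\le2M(j_l-1)$, and $\sum_l(j_l-1)$ counts the bad windows. So the $A_{j_l}$ contribute at most $JA_1+2M\beta J$.
The $j_l$ sum to $J$.
For a fixed starting index and a fixed $j$, the positive part has mean at most $e^{-j}$ by Eq.~(\ref{markov}). Summing over all such pairs shows that the $R_l$ contribute at most $J$. Altogether, for every $J\ge1$,
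\begin{equation}
(1-3\beta)B_J\le J\,(A_1+3+2\beta M)\,.
\label{self}
\end{equation}

This inequality also bounds $M$. From $A_j\le B_{5j}$ we get $(1-3\beta)M\le5(A_1+3+2\beta M)$, so $M\le6(A_1+3)$ once $\beta\le1/100$. For large $y$, Eq.~(\ref{self}) therefore gives $B_J\le(1+\varepsilon)J(A_1+3)$ for all $J$. By Eq.~(\ref{rapid}),
\[
A_1+3\le f\big((1+2\varepsilon)(a+h)\big)-\alpha\le f(y+\delta y)-f(y)\,.
\]
For $z>y$ choose $J=\lceil(z-y)/((1-\varepsilon)h)\rceil$. Then $f(z)-f(y)\le B_J$, and Eq.~(\ref{slope}) follows from Eq.~(\ref{hchoice}).

We next pass from slopes to chords. Let $y_0\le x_1<x_2$, let $\ell$ be the chord of $f$ over $[x_1,x_2]$, with slope $\sigma$, and put $\gamma=(1+\delta)(1+2\sqrt\delta)$. We claim that
\begin{equation}
\ell(x)\le f\big((1+\delta)\gamma x\big)\qquad\text{for }x_1\le x\le x_2\,.
\label{chord}
\end{equation}
If $x_2-x_1<\sqrt\delta\,x_2$, this holds because $x_2\le\gamma x$. Otherwise put $\ell_*(z)=f(x_1)+\sigma(z-x_1)/\gamma$ and $z_i=(1+\delta)^ix_1$. Suppose that $z_i\le x_2$ and $f(z_i)\ge\ell_*(z_i)$, but $f(z_{i+1})<\ell_*(z_{i+1})$. Then $f$ has mean slope below $\sigma/\gamma$ on $[z_i,z_{i+1}]$, and Eq.~(\ref{slope}) gives
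\begin{align*}
f(x_2)&<\ell_*(z_{i+1})+(1+\delta)\frac\sigma\gamma(x_2-z_i+\delta z_i)\\
&\le f(x_1)+(1+\delta)\frac\sigma\gamma(x_2-x_1+2\delta x_2)\le f(x_2)\,,
\end{align*}
which is impossible. By induction, $f(z_{i+1})\ge\ell_*(z_{i+1})$ whenever $z_i\le x_2$. Now put $x'=x_1+\gamma(x-x_1)\le\gamma x$, so that $\ell_*(x')=\ell(x)$. If $x'\ge x_2$, then $f(x')\ge\ell(x)$. If not, choose $i$ with $z_i\le x'<z_{i+1}$; then $f((1+\delta)x')\ge f(z_{i+1})\ge\ell(x)$. This proves Eq.~(\ref{chord}).

Applying $\phi$ to Eq.~(\ref{chord}) gives, for $0\le\lambda\le1$,
\begin{multline*}
\phi\big(\lambda u_1+(1-\lambda)u_2\big)\\
\le(1+\delta)\gamma\,\big[\lambda\phi(u_1)+(1-\lambda)\phi(u_2)+C\big]\,.
\end{multline*}
This holds with $C=0$ for $u_1,u_2\ge f(y_0)$. By monotonicity it holds with $C=y_0-\phi(0)$ for all $u_1,u_2\ge0$. The convex envelope $\hat\phi$ of $\phi$ therefore satisfies $\hat\phi\le\phi\le(1+\delta)\gamma(\hat\phi+C)$. Since $\delta$ is arbitrary and $\phi\to\infty$, we get $\phi\sim\hat\phi$. Thus (i) implies (ii).

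\medskip
{\bf Construction}. Assume (ii). By convexity $\phi(u)/u$ has a limit $\kappa\in(0,\infty]$. If $\kappa<\infty$, fair coin tossing satisfies (iii) with $s=\kappa\ln2$.

Let $\kappa=\infty$ and fix $s>0$. Slow variation gives $\hat\phi(u+1)\sim\hat\phi(u)$. We may therefore replace $\hat\phi(u)$ by $e^{-u}+\int_u^{u+1}\hat\phi$, which is continuously differentiable and strictly convex. Then $\hat\phi'\to\infty$ and $\hat\phi'/\hat\phi\to0$. From now on let $f(x)=\hat\phi^{-1}(sx)$ for large $x$. This function is increasing and strictly concave, with
\begin{equation}
f'(x)\to0\,,\qquad xf'(x)\to\infty\,.
\label{fcond}
\end{equation}
For any such $f$ we build a strictly ergodic binary process such that, for every $\varepsilon>0$, all large $N$ and \emph{all} allowed words $w$ of length $N$,
\begin{equation}
f((1-\varepsilon)N)\le-\ln p(w)\le f((1+\varepsilon)N)\,.
\label{uniform}
\end{equation}
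Applying $\hat\phi\sim\phi$ then gives (iii).

The idea is to divide the sites into layers. Each layer looks random until a prescribed number of its letters has been read, and is predictable afterwards. Interleaving periodic layers is the classical Toeplitz method \cite{JK}, and related interleavings are used in \cite{Deb2,GLMZ}. We first use six letters. Write $\log=\log_3$, $F(x)=f(9x)/\ln3$ and $\Delta(x)=xF'(x)$. For small $t>0$ let $\xi(t)$ be the inverse of $F'$, and put $\Psi(t)=F(\xi(t))-t\xi(t)$. Then $\Psi'=-\xi$, and $t\xi(t)\to\infty$ as $t\to0$.

\emph{Layers.} Choose non-decreasing powers of two $b_v\to\infty$, $v\ge0$, with
\begin{equation}
b_v=o\Big(\inf_{t\le2^{-v}}t\xi(t)\Big)\,.
\label{bv}
\end{equation}
Let ${\rm val}(z)$ be the exponent of $2$ in a nonzero $2$-adic integer $z\in\mathbb Z_2$. Split the set $\{{\rm val}=v\}$ into its $b_v$ residue classes modulo $2^{v+1}b_v$. List all these classes as $C_1,C_2,\dots$ in order of increasing $v$. Let $\rho_k$ be the density of $C_k$, that is, its inverse modulus, and put $t_k=1-\rho_1-\dots-\rho_k$. If $C_k$ has valuation $v$, write $b(k)=b_v$. Then $2^{-v-1}\le t_k<t_{k-1}\le2^{-v}$, so
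\begin{equation}
\frac{t_{k-1}}{2b(k)}\le\rho_k\le\frac{t_k}{b(k)}\,.
\label{rho}
\end{equation}

For large $k$ let $\nu_k=[\Psi(t_k)-\Psi(t_{k-1})]/\rho_k$, the mean of $\xi$ over $[t_k,t_{k-1}]$. These numbers increase to infinity, and $\rho_k\nu_k\to\infty$ by Eqs.~(\ref{bv}) and (\ref{rho}). Define
\[
L_k=\lceil\Psi(t_k)+\log t_k\rceil\,,\qquad l_k=L_k-L_{k-1}\,.
\]
Then $l_k=\rho_k\nu_k+O(1)\to\infty$. Choose $k_0$ with $L_{k_0}\ge1$ and $l_k\ge1$ for $k>k_0$. Set $L_k=0$ for $k<k_0$, and define $l_k$ for $k\le k_0$ accordingly.

For large $x$ define $K=K(x)$ by $\nu_K\le x<\nu_{K+1}$. Then $t=F'(x)$ lies in $(t_{K+1},t_{K-1}]$. Equations (\ref{bv}) and (\ref{rho}) give
\begin{equation}
t_Kx\sim\Delta(x)\,,\quad b(K)=o(\Delta(x))\,,\quad\rho_Kx\to\infty\,.
\label{K}
\end{equation}
The function $G(\tau)=\Psi(\tau)+\tau x$ has its minimum $F(x)$ at $\tau=t$, and $G'\le x$. Since $\nu_K\le x$,
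\[
F(x)\le G(t_K)\le G(t_{K-1})\le F(x)+2\rho_Kx\,.
\]
Both $\rho_Kx$ and $\log(t_Kx)$ are $o(\Delta(x))$, so
\begin{equation}
L_K+\log x+t_Kx=F(x)+o(\Delta(x))\,.
\label{legendre}
\end{equation}

\emph{The process.} We use the perfect necklaces of \cite{ABFY}. For all $Q,l\ge1$ there is a sequence $\chi$ over $\{0,1,2\}$, of period $Q3^l$, in which each word of length $l$ starts exactly once per period in each residue class modulo $Q$. (It is read off an Eulerian circuit in the product of a $Q$-cycle with a de Bruijn graph.) Let $\chi_k$ be such a sequence for $Q=3^{L_{k-1}}$ and $l=l_k$, and let $\chi_k=0$ for $k<k_0$.

Draw $\theta\in\mathbb Z_2$ and $\omega\in\mathbb Z_3$ independently and uniformly. Almost surely $\theta$ is not an integer. Site $i$ belongs to layer $k$ if $\theta+i\in C_k$, and it then carries the letter $X_i=(Y_i,Z_i)$ with
\begin{align*}
Y_i&={\rm val}(\theta+i)\bmod2\,,\\
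Z_i&=\chi_k\big(\rho_k(\omega+i)\bmod3^{L_k}\big)\,.
\end{align*}
Here $\rho_k$, being a power of $1/2$, is a unit of $\mathbb Z_3$. From one site of layer $k$ to the next, the argument of $\chi_k$ advances by one.

The shift acts by adding $(1,1)$ to $(\theta,\omega)$. This rotation has dense orbits, so the process is stationary and ergodic. Each allowed word is produced on an open set of $(\theta,\omega)$, so the words of any realization are exactly the allowed words. The first $k$ layers have the common period $3^{L_k}/\rho_k$ and the density $1-t_k\to1$. A realization is thus a regular Toeplitz sequence, and such a sequence generates a strictly ergodic subshift \cite{JK}.

\emph{Three facts.} Let $j_k$ be the number of sites of layer $k$ among $1,\dots,N$.

(a) We have $|j_k-\rho_kN|\le1$ and $|\sum_{k>K}j_k-t_KN|\le b(K)$. The second bound holds because the complement of $C_1\cup\dots\cup C_K$ is a union of at most $b(K)$ residue classes.

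(b) Fix $\theta$. The letters in layers below $k$ are functions of $\omega\bmod3^{L_{k-1}}$. Given this residue, the first $\min(j_k,l_k)$ letters $Z_i$ of layer $k$ are independent and uniform. This is the defining property of $\chi_k$.

(c) If $N\ge2^{r+1}$, then $Y_1\dots Y_N$ determines $\theta\bmod2^r$. Indeed, any four consecutive sites contain one with $Y_i=1$, and $\theta+i$ is even at every such site. This fixes the parity of $\theta$. At the sites with even $\theta+i$, the letters $1-Y_i$ form a sequence of the same kind, and induction on $r$ finishes the argument. So the values of $\theta$ compatible with a given word have measure at most $4/N$.

\emph{No word is too rare.} Put $x=(1+\varepsilon)N$ and $K=K(x)$, with $N$ large. For $k>K$ we have $l_k-1\sim\rho_k\nu_k>\rho_kx$, so $j_k\le l_k$ for every $\theta$. Let the word $w$ be produced by $(\theta_0,\omega_0)$, and choose $r$ with $N\le2^r<2N$. By Eq.~(\ref{K}), $1/\rho_K\le2^r$. Hence every $\theta\equiv\theta_0\bmod2^r$ puts the first $K$ layers on the same sites. It also gives the same $Y_i$, except at the one possible site where $2^r$ divides $\theta+i$. There each value of $Y_i$ has conditional probability at least $1/3$.

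This leaves a set of $\theta$ of measure at least $1/(6N)$. For these $\theta$, the condition $\omega\equiv\omega_0\bmod3^{L_K}$ reproduces $w$ on the first $K$ layers. By (b), the remaining $Z_i$ are then independent and uniform. With (a) and Eqs.~(\ref{K}) and (\ref{legendre}),
\begin{align*}
-\log p(w)&\le\log(6N)+L_K+t_KN+b(K)\\
&\le F(x)-\varepsilon t_KN+o(\Delta(x))\le F(x)\,.
\end{align*}

\emph{No word is too likely.} Now put $x=(1-\varepsilon)N$ and $K=K(x)$. For $k\le K$ we have $j_k\ge l_k$ when $N$ is large. For large $k$ this follows from $l_k+1\sim\rho_k\nu_k\le\rho_kx$, and for the finitely many other $k$ from $j_k\to\infty$. For $k>K$ we have, uniformly in $k$,
\[
(1-\varepsilon)j_k\le\rho_k\nu_k+1=(1+o(1))\,l_k\,.
\]
Hence $\sum_k\min(j_k,l_k)\ge L_K+t_Kx-o(\Delta(x))$ by (a). Facts (b) and (c) then give
\begin{align*}
-\log p(w)&\ge\log(N/4)+L_K+t_Kx-o(\Delta(x))\\
&\ge F(x)-o(\Delta(x))\ge F((1-\varepsilon)x)\,.
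\end{align*}
The last step uses $F(x)-F((1-\varepsilon)x)\ge\varepsilon\Delta(x)$, which follows from concavity.

\emph{Two letters.} Write each of the six letters as three bits $e_1e_2e_3$ and replace it by the block $110e_10e_20e_30$. Shift the result by a uniform offset in $\{0,\dots,8\}$. The new process is stationary, and its realizations are again regular Toeplitz sequences with a common set of words. The pair $11$ occurs only at the start of a block, so a word of length $N\ge10$ reveals the offset. It determines at least $N/9-2$ consecutive old letters and is determined by at most $N/9+2$ of them. The offset adds $\ln9$ to $-\ln p(w)$, and Eq.~(\ref{fcond}) absorbs this constant. Since $\varepsilon$ is arbitrary, Eq.~(\ref{uniform}) follows. This completes the proof of the theorem.

\medskip
We draw three consequences.

1. \emph{Uniqueness.} If $S_g$ and $S_{\tilde g}$ apply to the same process, with densities $s$ and $\tilde s$, then $\tilde g(x)/g(x)\to\tilde s/s$ as $x\to0$. This follows from (A) and monotonicity, by placing $1/x$ between $\Omega(N)$ and $\Omega(N+1)$.

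2. \emph{Frozen variables.} The freezing criterion of \cite{HT2} holds without permutation symmetry if `frozen' is read as `predictable'. The argument is the standard one relating entropy to prediction errors \cite{FM}. Call site $i$ active if $X_i$ differs from the most probable letter given $X_1\dots X_{i-1}$, with a fixed rule for ties. Let $k(N)$ count the active sites up to $N$, and suppose that $S_g$ applies to a stationary process.

An active letter has conditional probability at most $1/2$, so $k(N)\le I_N/\ln2$. If $\kappa=\infty$, then (B) gives $k(N)/N\to0$ in probability. If $\kappa<\infty$, then $I_N/N\to s/\kappa$ in probability. A word is determined by its active sites and their letters, so for small $\varepsilon$ fewer than $e^{sN/2\kappa}$ words have $k(N)\le\varepsilon N$. Hence $k(N)>\varepsilon N$ with probability tending to one. The active fraction therefore vanishes exactly when the entropy is not of BG type.

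3. \emph{The role of stationarity.} Without stationarity, convexity is replaced by a weaker condition. The entropy $S_g$ applies to some process if and only if $\Lambda(2t)/\Lambda(t)\to1$ and $\phi\sim\tilde\phi$, where $\tilde\phi$ is continuous and all its chords have slope at least some $\mu>0$.

For necessity, interpolate $\ln\Omega(N)$ linearly and add $1-e^{-x}$. The result $\tilde f$ is strictly increasing and Lipschitz. By (A) and slow variation, $\phi\sim s\tilde f^{-1}$. For sufficiency, toss a fair coin at the sites where $\lfloor\tilde\phi^{-1}(\mu N\ln2)/\ln2\rfloor$ increases, and write $0$ elsewhere. All allowed words are then equally likely, and $\Lambda(\Omega(N))\sim\mu N\ln2$.

We now apply the criterion to specific growth laws.

\medskip
{\bf Power-law growth}. For $\Omega(N)\sim N^b$ with $b>1$, Tsallis entropy with $q=1-1/b$ satisfies (A) \cite{TGS,HT2}. But an entropy with $c<1$ has $\Lambda(2t)/\Lambda(t)\to2^{1-c}>1$, so (B) fails, and with it Eq.~(\ref{mean}). For every process with this growth, stationary or not,
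\[
\liminf_{N\to\infty}\,S_q[p_N]/\Lambda(\Omega(N))<1\,.
\]
The same holds for every entropy with $0<c<1$ that satisfies (A). This does not concern models in which a distribution is prescribed separately for each $N$.

{\bf Stretched exponential growth}. For $c=1$, Eq.~(\ref{scaling}) says that $\phi$ is regularly varying with index $d$. Condition (ii) forces $d\ge1$. For $d>1$ it always holds: $\phi(v)/v$ is asymptotic to a non-decreasing function, and $\phi(u)\sim d\int^u\phi(v)\,{\rm d}v/v$ by Karamata's theorem \cite[Sec.~1.5]{BGT}. For $d=1$, the same integral and the monotonicity of chord slopes show that (ii) holds exactly when $\phi(u)/u$ is asymptotic to a positive non-decreasing function. In particular, $S_{c,d}$ applies to a stationary process if and only if $c=1$ and $d\ge1$.

The same classes occur for translation invariant fields on $\mathbb Z^D$, observed on cubes of $N=L^D$ sites. The proof of Eq.~(\ref{rapid}) works with nested cubes, and $d<1$ contradicts $\Omega(N)\le m^N$. For $d\ge1$ write $D/d=j+\gamma$ with an integer $0\le j<D$ and $0<\gamma\le1$. Take the process of Eq.~(\ref{uniform}) with $f(x)=x^\gamma$, or coin tossing if $\gamma=1$. Place copies of it on the lines parallel to the first axis, independent along $j$ further axes and identical along the rest. Every allowed pattern then has $-\ln p\sim{\rm const}\cdot N^{1/d}$.

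{\bf Growth beyond the exponents}. The functions $f(x)=\ln x\,\ln\ln x$, $(\ln x)^2$ and $x/\ln x$ all satisfy Eq.~(\ref{fcond}). Each gives a strictly ergodic process to which a non-BG entropy applies. The first two have no finite $d$. The third has $\phi(u)\sim u\ln u$ and shares the exponents $(1,1)$ with BG entropy.

{\bf An excluded entropy}. For large $u$ let
\[
\phi(u)=u^2\Big(1+\frac{\sin(20\ln u)}{100}\Big)\,.
\]
Eventually $\phi'>0$ and $\phi''\le\phi'$, so $\Lambda$ can be continued to an increasing concave function on $[1,\infty)$. This entropy is asymptotically within one percent of an entropy of class $(1,2)$, and by item 3 it applies to a non-stationary process. Since $\phi(u)/u$ increases, its growth law also respects the counting bound $\Omega(N+N')\le\Omega(N)\Omega(N')$ of stationary systems.

Nevertheless it applies to no stationary process. With $\lambda=e^{\pi/10}$ the formula satisfies $\phi(\lambda u)=\lambda^2\phi(u)$. If $\phi\sim\hat\phi$ with $\hat\phi$ convex, then $\phi(u)=\lim_n\lambda^{-2n}\hat\phi(\lambda^nu)$ would be convex. But $\phi''=2-3.98<0$ wherever the sine equals one.

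\medskip
We have shown that two properties of $g$ near zero, slow variation of $\Lambda$ and asymptotic convexity of $\Lambda(e^u)$, decide whether $S_g$ applies to a stationary system. When they hold, there is an ergodic binary process for which the phase space volume, the ensemble and every single allowed sequence give the same entropy density. The following questions are not settled here.\\
$\bullet$ \emph{Extensivity in the mean alone}. An entropy with $c<1$ might satisfy Eq.~(\ref{mean}) with a density below the one given by phase space volume. We have not classified this weaker property.\\
$\bullet$ \emph{Higher dimensions}. For $D\ge2$ we have settled the entropies $S_{c,d}$, but not general $g$.\\
$\bullet$ \emph{Mixing and locality}. Our non-BG processes are not mixing, and they are not derived from short-range interactions. Either requirement might restrict the admissible entropies further.

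\end{document}
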